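\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\bigOh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vi}{\mathsf{vi}}
\DeclareMathOperator{\wvi}{\mathsf{wvi}}
\DeclareMathOperator{\cc}{\mathsf{cc}}

\title{Approximating vertex integrity in single-exponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has small \emph{vertex integrity} if deleting a few vertices breaks it into small connected components.
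This parameter can be computed in $k^{\bigOh(k)}n$ time, where $k$ is its value, and it has been asked whether a constant-factor approximation, or ideally a $(1+\eps)$-approximation, is possible in $2^{\bigOh(k)}n^{\bigOh(1)}$ time.
We give a deterministic $(1+\eps)$-approximation for the unweighted and the weighted vertex integrity that runs in $\bigOh(1/\eps)^{k}+k^{\bigOh(1)}(n+m)$ time.
More generally, if $p$ deletions can leave components of weight at most $\ell$, then in $\bigOh(1/\eps)^{p}$ times polynomial time we find $p$ deletions that leave components of weight at most $(1+\eps)\ell$, however large $\ell$ is.
The exponent of $1/\eps$ in this bound cannot be made sublinear in $p$ unless \textsc{Clique} has an algorithm with a sublinear exponent.
Our main tool is a container theorem for connected sets with small neighborhoods.
We also show that an \emph{exact} single-exponential algorithm would solve binary constraint satisfaction problems with $m$ constraints and domain size $\sqrt{m}$ in $2^{\bigOh(m)}$ time.
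\end{abstract}

\section{Introduction}

Vertex integrity was proposed by Barefoot, Entringer, and Swart~\cite{BES87} to quantify how easily a network falls apart.
For a graph $G=(V,E)$ with weights $w\colon V\to\mathbb{Z}^{+}$, the \emph{weighted vertex integrity} is
\[
  \wvi(G)=\min_{S\subseteq V}\Big\{w(S)+\max_{C\in\cc(G-S)}w(C)\Big\}.
\]
Here $\cc(G-S)$ is the family of vertex sets of the components of $G-S$, and an empty maximum is~$0$.
Unit weights give the \emph{vertex integrity} $\vi(G)$.
A set $S$ for which the expression in braces is at most $k$ is a \emph{$\wvi(k)$-set}, and a set attaining the minimum is a \emph{$\wvi$-set}.

Many algorithms use vertex integrity as a structural parameter, and they typically begin by finding such a set.
Fellows and Stueckle~\cite{FS89} found one in $\bigOh(k^{3k}n)$ time in the unweighted case.
Drange, Dregi, and van~'t~Hof~\cite{DDH16} improved this to $\bigOh(k^{k+1}n)$, also with weights, and asked for a single-exponential algorithm.
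Gima et al.~\cite{GHKMOO} recalled this question in their study of structural parameterizations.
They also derived a polynomial-time $\bigOh(\log k)$-approximation from an algorithm of Lee~\cite{Lee19}.
Hanaka, Lampis, Vasilakis, and Yoshiwatari~\cite[Section~8]{HLVY24} conjectured that no exact single-exponential algorithm exists.
They asked whether $2^{\bigOh(k)}n^{\bigOh(1)}$ time suffices for a constant-factor or even a $(1+\eps)$-approximation, which they called the ideal goal.
To our knowledge, the question was open for every constant factor.

We answer it affirmatively for every $\eps>0$.
Our algorithm addresses a more general problem, in which the cost of deleting a vertex is separate from its weight.
Call $S\subseteq V$ a \emph{$(p,\ell)$-set} if its cost $c(S)$ is at most $p$ and every component of $G-S$ has weight at most $\ell$.
\begin{tcolorbox}
\begin{description}
  \setlength{\itemsep}{0pt}
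  \item[Problem.] \textsc{Approximate Component Order Connectivity}
  \item[Input.] A graph $G=(V,E)$, costs $c\colon V\to\mathbb{Z}^{+}$, weights $w\colon V\to\mathbb{Z}_{\ge0}$, an integer $p\ge0$, and rationals $\ell>0$ and $\eps\in(0,1]$.
  \item[Output.] A $(p,(1+\eps)\ell)$-set, or a correct report that no $(p,\ell)$-set exists.
\end{description}
\end{tcolorbox}
\noindent
Only the component weights are approximated; the deletion budget is respected exactly.
The exact version of this problem is W[1]-hard parameterized by $p$~\cite{DDH16}.

\subsection{Our results}

Let $|I|$ denote the length of the input, with numbers written in binary.
All our algorithms are deterministic and use polynomial space.

\medskip\noindent
(1) On the positive side,
\begin{itemize}
  \item \textsc{Approximate Component Order Connectivity} can be solved in $(48/\eps)^{p}\,|I|^{\bigOh(1)}$ time (Theorem~\ref{thm:coc});
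  \item the weighted vertex integrity $k$ can be approximated within a factor of $1+\eps$ in time $\bigOh(1/\eps)^{k}+k^{\bigOh(1)}(n+m)$ (Theorem~\ref{thm:vi});
  \item for fixed $\eps$, such an approximation can also be found in time single-exponential in the \emph{number} of vertices of an optimal set, however large the weights are (Corollary~\ref{cor:binary}).
\end{itemize}
These results rest on a container theorem (Theorem~\ref{thm:containers}).
Consider the connected sets that contain a given vertex, have weight at most $\ell$, and have a neighborhood of cost at most $b$.
The theorem provides $(22/\eps)^{b}$ sets, each with weight at most $(1+\eps)\ell$ and a neighborhood of cost at most $b$, such that each of the connected sets lies inside one of them.

\medskip\noindent
(2) On the negative side,
\begin{itemize}
  \item about $(1/\eps)^{b-1}$ containers can be necessary (Observation~\ref{obs:spider});
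  \item replacing $(48/\eps)^{p}$ by $h(p)(1/\eps)^{o(p)}$ would solve $p$-\textsc{Clique} in $h(p)n^{o(p)}$ time (Proposition~\ref{prop:clique});
  \item computing $\vi(G)$ exactly in single-exponential time would solve binary CSPs with $m$ constraints and domain size $\sqrt m$ in $2^{\bigOh(m)}$ time (Corollary~\ref{cor:csp}).
\end{itemize}

We do not settle whether an exact single-exponential algorithm exists; the last item identifies an obstacle to finding one.
In view of the recently announced refutations of the Exponential Time Hypothesis~\cite{Ant26,OAI26} (see also~\cite{MIT26}), we state the negative results as explicit implications.
None of our proofs uses that hypothesis or its failure.

\subsection{Overview of the proof ideas}

\paragraph{Positive results}
Let $S$ be a solution, and let $C$ be the component of $G-S$ containing a chosen vertex $v$.
Any set $R\supseteq C$ with $c(N(R))\le c(N(C))$ can play the role of $C$: after we delete $N(R)$ and set $R$ aside, the other components of the solution can only shrink.
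Since $R$ leaves the instance, its excess weight never adds to that of another component.
It therefore suffices to list $\bigOh(1/\eps)^{b}$ light candidates for $R$, where $b=c(N(C))$.

To list them, we study the submodular function $c(N(X))+\mu\,w(X)$ with $\mu=2b/(\eps\ell)$.
Its value at $C$ is $\bigOh(b/\eps)$, and an additive error of $2b$ corresponds to only $\eps\ell$ in weight.
We branch on whether a vertex is kept or deleted, and we measure progress by the minimum of this function over the sets containing the kept vertices.
The difficulty is that keeping a vertex may raise the minimum by an arbitrarily small amount.
We skip all such vertices, and branch on one that raises the minimum by at least $1/2$ and has a neighbor that does not.
Keeping it makes real progress.
Deleting it causes an error below $1/2$, and this happens at most $b$ times.
An uncrossing argument (Lemma~\ref{lem:stuck}) shows that when no such vertex exists, the component of $v$ is already light.

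\paragraph{Negative results}
The bound on the exponent of $1/\eps$ follows from a reduction of Drange et al.~\cite{DDH16}.
For the exact problem, we turn a CSP into a circulation problem in which every arc has a list of allowed values.
Each arc then becomes a path, and the place where the path is cut represents its value.

\subsection{Related results and techniques}

The closest earlier algorithms concern balanced separators, where $\ell=\beta n$.
For $\beta\ge2/3$, Feige and Mahdian~\cite{FM06} find $p$ deletions that leave components of size at most $(\beta+\eps)n$, in randomized time $2^{\bigOh(p\eps^{-2}\log(1/\eps))}(n+m)$.
Anand, Lee, Li, and Saranurak~\cite{ALLS25} extend this to digraphs and to all $\beta$, with an additional factor $\min\{\log(1/\beta),\log p\}$ in the exponent.
Both algorithms use sampling and have an additive error of $\eps n$.
This is too coarse for vertex integrity, where $n$ may be quadratic in $k$ even after the known kernelizations.
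For undirected graphs, Theorem~\ref{thm:coc} makes the error relative to $\ell$, removes the dependence on $\beta$ and the randomness, and reduces the exponent to $\bigOh(p\log(2/\eps))$.
Its polynomial factor, however, is not linear.

We borrow three ideas.
Replacing a component by a larger set with no larger neighborhood is the pushing argument behind Marx's important separators~\cite{Marx06}.
Branching with a minimum cut as the measure is due to Chen, Liu, and Lu~\cite{CLL09}.
Adding a weight penalty to a cut function is a standard Lagrangian relaxation, used for unbalanced cuts by Hayrapetyan et al.~\cite{HKPS05}.
Our contribution is a branching rule for the penalized function that needs few branches, adds little weight, and never exceeds the deletion budget.

\section{Preliminaries}

See~\cite{CFK15} for background on parameterized algorithms.
For a graph $H$ and $X\subseteq V(H)$, the set $N_H[X]$ consists of $X$ and all neighbors of its vertices, and $N_H(X)=N_H[X]\setminus X$.
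We drop the subscript when the graph is clear, and we write $X+x$ for $X\cup\{x\}$.
Induced subgraphs inherit costs and weights.
The notation $\bigOh(1/\eps)^{k}$ stands for $(a/\eps)^{k}$ with an absolute constant $a$.

\paragraph{Penalized neighborhoods}
Since $c(N(X))=c(N[X])-c(X)$ and $N[Y\cup Z]=N[Y]\cup N[Z]$, all sets $Y,Z\subseteq V(H)$ satisfy
\begin{equation}\label{eq:defect}
  c(N(Y))+c(N(Z))-c(N(Y\cup Z))-c(N(Y\cap Z))
  =c\big((N[Y]\cap N[Z])\setminus N[Y\cap Z]\big).
\end{equation}
Fix a rational $\mu>0$, and define
\[
  f_H(X)=c(N_H(X))+\mu\,w(X),
  \qquad
  \lambda_H(A)=\min\{f_H(X)\mid A\subseteq X\subseteq V(H)\}.
\]
The right-hand side of~\eqref{eq:defect} is nonnegative, so $f_H$ is submodular:
$f_H(Y\cup Z)+f_H(Y\cap Z)\le f_H(Y)+f_H(Z)$.

\begin{observation}\label{obs:compute}
The value $\lambda_H(A)$ can be computed in polynomial time.
\end{observation}
\begin{proof}
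Take a source $s$, a sink $t$, and nodes $x^-,x^+$ for each $x\in V(H)$.
Add an arc $x^-x^+$ of capacity $c(x)$ and an arc $x^+t$ of capacity $\mu w(x)$.
Add arcs of infinite capacity from $x^+$ to $y^-$ for all adjacent $x,y$, and from $s$ to $x^+$ for all $x\in A$.
Given a finite $s$--$t$ cut, let $X$ consist of the vertices $x$ with $x^+$ on the source side.
Then $A\subseteq X$, and the cut has capacity at least $f_H(X)$.
Conversely, for $X\supseteq A$, the cut with source side $\{s\}\cup\{x^+\mid x\in X\}\cup\{y^-\mid y\in N[X]\}$ has capacity $f_H(X)$.
So $\lambda_H(A)$ is the capacity of a minimum cut.
\end{proof}

Since costs are integers, an almost minimal set can be added to another set without making its neighborhood more expensive.

\begin{lemma}\label{lem:push}
Let $W,X\subseteq V(H)$ both contain $A$, and let $f_H(X)<\lambda_H(A)+1/2$. Then
\[
  f_H(W\cup X)<f_H(W)+1/2
  \quad\text{and}\quad
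  c(N(W\cup X))\le c(N(W)).
\]
\end{lemma}
\begin{proof}
The first inequality follows from submodularity and $f_H(W\cap X)\ge\lambda_H(A)$.
As $w(W\cup X)\ge w(W)$, it implies $c(N(W\cup X))<c(N(W))+1/2$.
Both costs are integers, which gives the second inequality.
\end{proof}

\paragraph{Irredundant sets}
A set $S$ is \emph{irredundant} if each of its vertices has neighbors in at least two components of $G-S$.
Vertices $u,v$ are \emph{twins} if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$.

\begin{lemma}[{\cite[Section~2]{GHKMOO}; see also \cite{DDH16}}]\label{lem:irredundant}
A graph with positive weights that has a $\wvi(k)$-set has an irredundant one.
An irredundant set contains either both or neither of any two twins.
\end{lemma}

\begin{corollary}\label{cor:blowup}
Obtain $G'$ from a graph $G$ with positive integer weights by replacing each vertex $v$ by a clique of $w(v)$ vertices, and each edge by all edges between the two cliques.
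Then $\vi(G')=\wvi(G)$.
\end{corollary}
\begin{proof}
A subset of $V(G)$ and the union of its cliques have the same objective value.
By Lemma~\ref{lem:irredundant}, some optimal set of $G'$ is a union of these cliques.
\end{proof}

\section{Positive results}

\subsection{Containers for connected sets with small neighborhoods}

\begin{theorem}\label{thm:containers}
There is an algorithm that takes a graph $G=(V,E)$ with costs $c\colon V\to\mathbb{Z}^{+}$ and weights $w\colon V\to\mathbb{Z}_{\ge0}$, a vertex $v$, an integer $b\ge1$, and rationals $\ell>0$ and $\eps\in(0,1]$.
In $(22/\eps)^{b}\,|I|^{\bigOh(1)}$ time and polynomial space, it lists at most $(22/\eps)^{b}$ vertex sets such that:
\begin{enumerate}
  \item every listed set $R$ contains $v$ and satisfies $c(N(R))\le b$ and $w(R)\le(1+\eps)\ell$;
  \item every connected set $C\ni v$ with $c(N(C))\le b$ and $w(C)\le\ell$ is contained in a listed set.
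\end{enumerate}
\end{theorem}

We first treat the situation in which no single vertex raises $\lambda$ by much, and then describe the search.

\subsubsection{When no vertex makes progress}

\begin{lemma}\label{lem:stuck}
Let $H$ be a connected graph and let $\emptyset\ne A\subseteq V(H)$.
Suppose that $\lambda_H(A+x)<\lambda_H(A)+1/2$ for every $x\in V(H)$.
Then every set $W$ with $A\subseteq W\subseteq V(H)$ satisfies
\[
  \mu\,w(V(H))\le f_H(W)+c(N_H(W)).
\]
\end{lemma}
\begin{proof}
Write $f=f_H$. We use induction on $q=c(N(W))$.
If $q=0$, then $W=V(H)$ by connectivity, and the inequality holds.

Let $q\ge1$.
Suppose that some $W'\supseteq W$ has $c(N(W'))<q$ and $f(W')<f(W)+1$.
Then the induction hypothesis gives
$\mu\,w(V(H))\le f(W')+c(N(W'))\le(f(W)+1)+(q-1)$, as required.
We assume that no such $W'$ exists and derive a contradiction.

If $Y\supseteq W$ and $f(Y)<f(W)+1$, then $c(N(Y))<q+1$ because $w(Y)\ge w(W)$.
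Together with our assumption, this yields
\begin{equation}\label{eq:flat}
  Y\supseteq W\ \text{ and }\ f(Y)<f(W)+1
  \quad\Longrightarrow\quad
  c(N(Y))=q.
\end{equation}
In particular, $f(Y)\ge f(W)$ for all $Y\supseteq W$.

Call a set $Y$ \emph{cheap} if $Y\supseteq W$ and $f(Y)<f(W)+1/2$.
The set $W$ is cheap.
Every vertex $x$ belongs to a cheap set, namely $W\cup X$ for a set $X\supseteq A+x$ attaining $\lambda_H(A+x)$; this follows from Lemma~\ref{lem:push}.

\begin{claim}\label{clm:lattice}
Let $Y$ and $Z$ be cheap. Then $Y\cap Z$ is cheap and $N[Y]\cap N[Z]=N[Y\cap Z]$.
If $Y\cup Z$ is contained in a cheap set, then it is cheap too.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:lattice}]
Submodularity gives $f(Y\cup Z)+f(Y\cap Z)<2f(W)+1$.
Each term on the left is at least $f(W)$, so each is less than $f(W)+1$.
By~\eqref{eq:flat}, the neighborhoods of $Y$, $Z$, $Y\cup Z$, and $Y\cap Z$ all have cost $q$.
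The left-hand side of~\eqref{eq:defect} therefore vanishes.
Since costs are positive, $N[Y]\cap N[Z]=N[Y\cap Z]$.
Finally, a set that contains $W$, has a neighborhood of cost $q$, and is contained in a cheap set is itself cheap, because its weight is no larger.
This applies to $Y\cap Z$, and to $Y\cup Z$ under the stated condition.
\end{proof}

By Claim~\ref{clm:lattice}, each vertex $x$ has a unique inclusion-minimal cheap set $Y_x$ containing it.
Let $B$ be the union of $N(Y)$ over all cheap sets $Y$.
It is nonempty since $N(W)\ne\emptyset$.
Choose $x\in B$ with $|Y_x|$ maximum, and put $M=Y_x$.
Let $M^-$ be the union of all cheap subsets of $M$ that avoid $x$.
The set $W$ is one of these subsets, so $M^-$ is cheap by Claim~\ref{clm:lattice}.

Take a cheap set $Y$ with $x\in N(Y)$.
Then $x\in N[Y]\cap N[M]=N[Y\cap M]$.
As $Y\cap M$ is cheap and avoids $x$, it is contained in $M^-$.
Hence $x\in N(M^-)$, whereas $x\notin N(M)$.
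Both neighborhoods have cost $q$, so there is a vertex
\[
  y\in N(M)\setminus N(M^-).
\]
Note that $y\in B$ and $y\in N[M]\cap N[Y_y]=N[M\cap Y_y]$.
If $x\notin Y_y$, then $M\cap Y_y\subseteq M^-$, and so $y\in N[M^-]$.
This is impossible, since $y$ lies neither in $M^-\subseteq M$ nor in $N(M^-)$.
Thus $x\in Y_y$, which implies $M\subseteq Y_y$.
But $y\in Y_y\setminus M$, so $|Y_y|>|Y_x|$, contradicting the choice of $x$.
\end{proof}

\subsubsection{The search}

\begin{proof}[Proof of Theorem~\ref{thm:containers}]
Set $\mu=2b/(\eps\ell)$.
A \emph{state} is a pair $(A,D)$ of disjoint vertex sets with $v\in A$.
We think of $A$ as kept and of $D$ as deleted.
The \emph{potential} of a state is
\[
  \Phi(A,D)=c(D)+\lambda_{G-D}(A).
\]
Starting from $(\{v\},\emptyset)$, the algorithm processes a state $(A,D)$ as follows.
\begin{enumerate}
  \item If $c(D)>b$ or $\Phi(A,D)>\mu\ell+3b/2$, return.
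  \item Let $K$ be the component of $G-D$ containing $v$.
  If $w(K)\le(1+\eps)\ell$, list $K$ and return.
  \item Call $x\in K$ \emph{near} if $\lambda_{G-D}(A+x)<\lambda_{G-D}(A)+1/2$, and \emph{far} otherwise.
  If no vertex is far, return.
  Otherwise, choose a far vertex $u$ that has a near neighbor.
  \item Process $(A+u,D)$ and $(A,D+u)$ recursively.
\end{enumerate}
The vertex $u$ in Step~3 exists because $K$ is connected and $v$ is near.
It does not belong to $A$, since all vertices of $A\cap K$ are near.
Each step takes polynomial time by Observation~\ref{obs:compute}, and the recursion has depth at most $|V|$.
A listed set $K$ satisfies $N(K)\subseteq D$ and $c(D)\le b$, so it has the first property in the theorem.

\begin{claim}\label{clm:count}
The states that pass Step~1 form a tree with at most $(22/\eps)^{b}$ leaves.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:count}]
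Keeping $u$ raises the potential by at least $1/2$, as $u$ is far.
Deleting $u$ does not lower it, since $f_{G-D}(X)\le c(u)+f_{G-(D+u)}(X)$ for every $X\subseteq V\setminus(D+u)$.
The initial potential is nonnegative.
Hence a path from the root of the tree has at most $b$ deleting steps and at most
\[
  J=\lfloor 2\mu\ell+3b\rfloor\le(4/\eps+3)b
\]
keeping steps.
Describe each leaf by its sequence of steps, and pad this sequence at the end to one with exactly $b$ deleting and $J$ keeping steps.
No leaf is an ancestor of another, so the padded sequences are distinct.
Their number is at most
\[
  \binom{J+b}{b}\le\big(e\,(4/\eps+4)\big)^{b}\le(8e/\eps)^{b}\le(22/\eps)^{b}. \qedhere
\]
\end{proof}

Sets are listed only at leaves of this tree.
The bounds on their number, the time, and the space follow.

To prove the second property, fix a connected set $C\ni v$ with $c(N(C))\le b$ and $w(C)\le\ell$.
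A \emph{witness} for a state $(A,D)$ is a set $W$ with $A\cup C\subseteq W\subseteq V\setminus D$ such that
\begin{align}
  c(D)+c(N_{G-D}(W))&\le b,\label{eq:w1}\\
  c(D)+f_{G-D}(W)&\le\mu\ell+b+|D|/2.\label{eq:w2}
\end{align}
The set $C$ is a witness for the initial state.
A state with a witness passes Step~1: by~\eqref{eq:w1} we have $|D|\le c(D)\le b$, and then~\eqref{eq:w2} bounds the potential.

\begin{claim}\label{clm:far}
A state with a witness does not return in Step~3.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:far}]
Let $W$ be a witness, and suppose that all vertices of $K$ are near.
Put $H=G[K]$.
The function $f_{G-D}$ is a sum of independent nonnegative terms, one for each component of $G-D$.
Hence, for $x\in K$,
\[
  \lambda_H((A\cap K)+x)-\lambda_H(A\cap K)=\lambda_{G-D}(A+x)-\lambda_{G-D}(A)<1/2.
\]
We apply Lemma~\ref{lem:stuck} to $H$, $A\cap K$, and $W\cap K$.
Together with~\eqref{eq:w1} and~\eqref{eq:w2}, it gives
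\begin{align*}
  \mu\,w(K)&\le f_{G-D}(W)+c(N_{G-D}(W))\\
  &\le\big(\mu\ell+b+|D|/2-c(D)\big)+b
  \le\mu\ell+2b=\mu(1+\eps)\ell.
\end{align*}
So the algorithm would already have returned in Step~2.
\end{proof}

\begin{claim}\label{clm:child}
If a state with a witness reaches Step~4, then one of the two new states has a witness.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:child}]
Let $W$ be a witness for $(A,D)$.
If $u\in W$, then $W$ is a witness for $(A+u,D)$.

Assume that $u\notin W$, and let $x$ be a near neighbor of $u$.
Choose $X$ with $A+x\subseteq X\subseteq V\setminus D$ and $f_{G-D}(X)<\lambda_{G-D}(A)+1/2$.
Since $u$ is far, $u\notin X$.
Thus $W'=W\cup X$ avoids $u$ and contains $x$, so $u\in N_{G-D}(W')$.
By Lemma~\ref{lem:push}, replacing $W$ by $W'$ does not increase the left-hand side of~\eqref{eq:w1}, and it increases that of~\eqref{eq:w2} by less than $1/2$.
Next, replacing $D$ by $D+u$ changes neither left-hand side, because it moves $u$ from the neighborhood of $W'$ to the deleted set.
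It does raise the right-hand side of~\eqref{eq:w2} by $1/2$.
Hence $W'$ is a witness for $(A,D+u)$.
\end{proof}

The recursion is finite, so Claims~\ref{clm:far} and~\ref{clm:child} lead to a state $(A,D)$ with a witness that lists its set $K$ in Step~2.
The connected set $C$ contains $v$ and avoids $D$, and therefore $C\subseteq K$.
\end{proof}

\subsection{Component order connectivity parameterized by the budget}

\begin{theorem}\label{thm:coc}
\textsc{Approximate Component Order Connectivity} can be solved in $(48/\eps)^{p}\,|I|^{\bigOh(1)}$ time and polynomial space.
\end{theorem}
\begin{proof}
We recurse on $(G,p)$, keeping $\ell$ and $\eps$ fixed.
If all components of $G$ have weight at most $(1+\eps)\ell$, return the empty set.
Otherwise, choose a vertex $v$ in a heavier component and try the following branches.
\begin{itemize}
  \item If $c(v)\le p$, solve $(G-v,\,p-c(v))$ and add $v$ to the returned set.
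  \item For each $b\in\{1,\dots,p\}$ and each set $R$ listed by Theorem~\ref{thm:containers} for $v$ and $b$, solve $(G-N[R],\,p-b)$ and add $N(R)$ to the returned set.
\end{itemize}
If some branch produces a set, return it. Otherwise, report that there is no $(p,\ell)$-set.

We check by induction on $|V(G)|$ that every returned set is a $(p,(1+\eps)\ell)$-set.
This is immediate for the first branch.
In the second, let $S'$ be the set returned by the recursive call.
Then $c(N(R)\cup S')\le b+(p-b)=p$.
Each component of $G-(N(R)\cup S')$ is contained in $R$ or is a component of $(G-N[R])-S'$, so its weight is at most $(1+\eps)\ell$.

Now assume that $G$ has a $(p,\ell)$-set $S$.
We show that the instance in some branch also has a solution with bound $\ell$.
By induction, that branch then produces a set.
If $v\in S$, the first branch has the solution $S\setminus\{v\}$.
Otherwise, let $C$ be the component of $G-S$ containing $v$, and put $b=c(N(C))$.
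We have $b\le p$ since $N(C)\subseteq S$.
We also have $b\ge1$, since $C$ is lighter than the component of $G$ that contains it.
Some set $R$ listed for this $b$ contains $C$.
Then $N(C)\subseteq S\cap N[R]$, and so $c(S\setminus N[R])\le p-b$.
Deleting $S\setminus N[R]$ from $G-N[R]$ leaves an induced subgraph of $G-S$.
Thus $S\setminus N[R]$ is a $(p-b,\ell)$-set of $G-N[R]$.

For the running time, put $\alpha=22/\eps$ and $\beta=48/\eps$.
Let $T(p)$ be the maximum time spent on an induced subgraph of the input with budget at most $p$.
For some $P=|I|^{\bigOh(1)}$, we have $T(0)\le P$ and
\[
  T(p)\le P\alpha^{p}+T(p-1)+\sum_{b=1}^{p}\alpha^{b}\,T(p-b)\qquad(p\ge1).
\]
Since $1/\beta+\sum_{b\ge1}(\alpha/\beta)^{b}\le1/48+11/13<9/10$, induction gives $T(p)\le10P\beta^{p}$.
Every call removes a vertex and the containers are generated one at a time, so polynomial space suffices.
\end{proof}

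The theorem also covers edge deletion.
Subdivide every edge with a vertex of cost $1$ and weight $0$, and give the original vertices cost $p+1$.
The sets of cost at most $p$ then correspond to the sets of at most $p$ edges.

\subsection{The weighted problem parameterized by $\wvi$}

\begin{theorem}\label{thm:vi}
Let $G$ be a graph with $n$ vertices, $m$ edges, and positive integer weights, and let $k=\wvi(G)$.
For every $\eps\in(0,1]$, a $\wvi((1+\eps)k)$-set of $G$ can be found in $\bigOh(1/\eps)^{k}+k^{\bigOh(1)}(n+m)$ time.
The value $k$ need not be known in advance.
\end{theorem}
\begin{proof}
We may assume that $G$ is nonempty.
Decreasing $\eps$ by a factor of at most two, we may also assume that it is a power of $1/2$.
Put $c=w$.
For $j=1,2,\dots$, we solve \textsc{Approximate Component Order Connectivity} for all integers $p\ge0$ and $\ell\ge1$ with $p+\ell=j$, and we stop at the first set returned.
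By Lemma~\ref{lem:irredundant}, $G$ has a $\wvi$-set that leaves at least one vertex.
Hence we stop at some $j\le k$, and the returned set has objective value at most $p+(1+\eps)\ell\le(1+\eps)k$.

To make the dependence on $n+m$ linear, we first shrink each instance, as in the kernel of Drange et al.~\cite{DDH16}.
Suppose that a $(p,\ell)$-set $S$ exists.
Then all weights are at most $j$.
A vertex outside $S$ has at most $p+\ell-1$ neighbors, so $S$ contains the set $Z$ of vertices of degree at least $j$.
Let $G'$ be the union of the components of $G-Z$ of weight more than $\ell$.
Then $S'=S\cap V(G')$ is a $(p-w(Z),\ell)$-set of $G'$.
Every component of $G'-S'$ has a neighbor in $S'$, and $G'$ has maximum degree less than $j$.
It follows that $|V(G')|\le p+pj\ell\le j^{3}$.

Accordingly, we reject the pair $(p,\ell)$ if some weight exceeds $j$, if $w(Z)>p$, or if $|V(G')|>j^{3}$.
Otherwise, we apply Theorem~\ref{thm:coc} to $G'$ with budget $p-w(Z)$ and add $Z$ to any set it returns.
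The preprocessing takes $\bigOh(n+m)$ time per pair.
As $p\le k-1$, each application of Theorem~\ref{thm:coc} takes $(48/\eps)^{k-1}(k\log(2/\eps))^{\bigOh(1)}$ time.
Summing over the at most $k^{2}$ pairs gives the stated bound.
\end{proof}

For $\eps<1/k$, the returned set is optimal.
Theorem~\ref{thm:vi} thus interpolates between single-exponential time for constant $\eps$ and $\bigOh(k)^{k}$ time for an exact solution.

\subsection{The binary-weighted problem parameterized by the solution size}

With large weights, $\wvi(G)$ can be enormous even though few vertices need to be deleted.
Rounding the costs handles this case.

\begin{corollary}\label{cor:binary}
Suppose that we are given a graph $G=(V,E)$ with positive integer weights in binary, and an integer $q\ge1$ such that $G$ has a $\wvi$-set with at most $q$ vertices.
Then a $\wvi((1+\eps)\wvi(G))$-set can be found in $(2/\eps)^{\bigOh(q/\eps)}\,|I|^{\bigOh(1)}$ time for every $\eps\in(0,1]$.
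\end{corollary}
\begin{proof}
Let $S^*$ be such a $\wvi$-set.
If $S^*$ is $\emptyset$ or $V$, then the empty set is optimal, and we include it among our candidates.
Otherwise, put $P^*=w(S^*)$, and let $L^*$ be the largest weight of a component of $G-S^*$.
Both numbers lie between $1$ and $w(V)$.

Set $\delta=\eps/3$.
We try all pairs $P,\ell$ of powers of $1+\delta$ between $1$ and $(1+\delta)w(V)$.
One pair satisfies $P^*\le P\le(1+\delta)P^*$ and $L^*\le\ell\le(1+\delta)L^*$.
For each pair, we apply Theorem~\ref{thm:coc} with accuracy $\delta$ and
\[
  c(v)=\Big\lceil\frac{q\,w(v)}{\delta P}\Big\rceil,
  \qquad
  p=\lfloor q/\delta\rfloor+q.
\]
For the correct pair, $c(S^*)\le p$, so we obtain a $(p,(1+\delta)\ell)$-set $S$.
It satisfies $w(S)\le(\delta P/q)\,p\le(1+\delta)P$.
Its objective value is therefore at most $(1+\delta)^{2}(P^*+L^*)\le(1+\eps)\wvi(G)$.
We return the best candidate found.
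\end{proof}

\section{Negative results}

\subsection{The dependence on $\eps$}

The exponent of $1/\eps$ in Theorem~\ref{thm:containers} is within one of the best possible, already on trees.

\begin{observation}\label{obs:spider}
Fix $b\ge2$ and $\eps\in(0,1]$.
As $\ell\to\infty$, there are trees on which every family with the two properties in Theorem~\ref{thm:containers} has at least $(1-o(1))(1/\eps)^{b-1}$ members.
\end{observation}
\begin{proof}
Attach $b$ paths, each with $\ell+1$ vertices of weight $1$, to a vertex $v$ of weight $0$.
All costs are $1$.
A connected set $C\ni v$ of weight exactly $\ell$ has $b$ neighbors.
It is determined by the numbers $a_1,\dots,a_b$ of vertices that it takes from the paths, so there are $\binom{\ell+b-1}{b-1}$ such sets.

Let $R$ be a container, and let $r_i$ be the length of the longest initial segment of the $i$th path inside $R$.
If $C\subseteq R$, then the differences $r_i-a_i$ are nonnegative and sum to the fixed number $\sum_i r_i-\ell\le\eps\ell$.
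So $R$ contains at most $\binom{\lfloor\eps\ell\rfloor+b-1}{b-1}$ of the sets $C$.
The ratio of the two binomial coefficients tends to $(1/\eps)^{b-1}$.
\end{proof}

The next proposition applies to any algorithm.
It uses the reduction of Drange et al.~\cite{DDH16}, which we repeat to keep track of $\eps$.

\begin{proposition}\label{prop:clique}
Suppose that \textsc{Approximate Component Order Connectivity} with unit costs and weights can be solved in $h(p)(1/\eps)^{g(p)}|I|^{\bigOh(1)}$ time.
Then $p$-\textsc{Clique} on $n$-vertex graphs can be solved in $h(p)\,n^{2g(p)+\bigOh(1)}$ time.
\end{proposition}
\begin{proof}
Let $H$ have $n>p\ge2$ vertices and $m\ge\binom p2$ edges; the other cases are trivial.
Construct $G$ from a clique on $V(H)$ by adding, for each edge of $H$, a vertex adjacent to its two ends.
Set $\ell=n+m-p-\binom p2$ and $\eps=1/(n+m)\ge1/n^{2}$.
Since $\eps\ell<1$, the algorithm decides whether $G$ has a $(p,\ell)$-set.

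Let $|S|\le p$.
The graph $G-S$ consists of one component containing $V(H)\setminus S$, together with isolated vertices that represent edges of $H[S\cap V(H)]$.
The former has at most $\ell$ vertices exactly when $|S|$ plus the number of the latter is at least $p+\binom p2$.
This happens if and only if $S$ is a $p$-clique of $H$.
\end{proof}

In particular, a bound $h(p)(|I|/\eps)^{\bigOh(1)}$ would imply $\mathrm{FPT}=\mathrm{W[1]}$.

\subsection{The exact problem parameterized by $\vi$}

An instance of \emph{binary CSP} has variables over a domain $\{0,\dots,d-1\}$ and $m\ge1$ constraints.
Each constraint lists the allowed pairs of values for two variables.
The question is whether all constraints can be satisfied simultaneously.

\begin{theorem}\label{thm:csp}
From a binary CSP with $m$ constraints and domain size $d$, one can construct, in time polynomial in $m+d$, an unweighted graph $G'$ and an integer $k\le18m+12d^{2}+1$ such that the CSP is satisfiable if and only if $\vi(G')\le k$.
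\end{theorem}

\begin{corollary}\label{cor:csp}
If $\vi(G)\le k$ can be decided in $2^{\bigOh(k)}n^{\bigOh(1)}$ time, then binary CSPs with $m$ constraints and domain size at most $\sqrt m$ can be solved in $2^{\bigOh(m)}$ time.
\end{corollary}

For comparison, exhaustive search solves these CSPs in $2^{\bigOh(m\log m)}$ time.
The algorithms announced in~\cite{Ant26,OAI26}, in the form stated in~\cite[Theorem~2.2]{KKN26}, give $2^{\bigOh(m\sqrt{\log m})}$ once the values are written in binary.
We know of no better bound.
See~\cite{BCKM26,Marx10} for the long-standing question of the complexity of sparse CSPs.

In the proof, paths between heavy vertices distribute weight between their ends, as in a reduction of Hanaka et al.~\cite{HLVY24}.
An isolated heavy vertex limits the deletion budget, as in~\cite{GHKMOO}.

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
We may assume that every constraint allows some pair and that every variable occurs in a constraint.
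Replace each variable $x$ by two copies $x^{0}$ and $x^{1}$, joined by an equality constraint, and move each original constraint on $(x,y)$ to $(x^{0},y^{1})$.
The resulting equivalent instance has $M\le3m$ constraints.

We build a directed multigraph $Q$ in which each arc $\alpha$ has a nonempty list $L_\alpha\subseteq\{0,\dots,d^{2}-1\}$.
\begin{itemize}
  \item For each constraint $e$, create nodes $e^-$ and $e^+$ and an arc from $e^-$ to $e^+$.
  Its list consists of the numbers $a+da'$ such that $e$ allows the pair $(a,a')$.
  \item For each copy $x^{i}$, order its constraints cyclically as $e_1,\dots,e_r$.
  For each $j$, add an arc from $e_j^+$ to $e_{j+1}^-$ with list $\{d^{i}a\mid 0\le a<d\}$, where indices are taken modulo $r$.
\end{itemize}
There are $3M$ arcs and no loops, and every node has in-degree at most $2$.
A \emph{circulation} chooses a value $\varphi(\alpha)\in L_\alpha$ for each arc so that, at every node $z$, the outgoing sum $\mathrm{out}(z)$ equals the incoming sum $\mathrm{in}(z)$.
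Base-$d$ representations are unique.
Hence conservation at $e^-$ and $e^+$ says that the arcs of the two variables of $e$ carry the same values on both sides of $e$, and that $e$ allows this pair of values.
Thus $Q$ has a circulation if and only if the CSP is satisfiable.

Next, set $\ell=3M+12d^{2}+1$ and $k=3M+\ell$, and build a weighted graph $G$.
Each node $z$ of $Q$ becomes a vertex of weight
\[
  w(z)=\ell+3\sum_{\alpha\text{ leaving }z}\min L_\alpha-3\sum_{\alpha\text{ entering }z}\max L_\alpha
  \;\ge\;\ell-6d^{2}.
\]
An arc $\alpha$ from $y$ to $z$ with $L_\alpha=\{a_1<\dots<a_r\}$ becomes a path
\[
  y,\ s_1,\ t_1,\ s_2,\ \dots,\ t_{r-1},\ s_r,\ z,
\]
where $w(s_j)=1$ and $w(t_j)=3(a_{j+1}-a_j)-1\ge2$.
Finally, add an isolated vertex of weight $\ell$.

Deleting $s_j$ leaves inner vertices of total weight $3(a_j-a_1)$ attached to $y$ and of total weight $3(a_r-a_j)$ attached to $z$.
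We identify this deletion with the choice $\varphi(\alpha)=a_j$.
If we delete exactly one vertex $s_j$ from each path, then the component of each node $z$ has weight
\begin{equation}\label{eq:load}
  \ell+3\big(\mathrm{out}(z)-\mathrm{in}(z)\big).
\end{equation}
We claim that $\wvi(G)\le k$ if and only if $Q$ has a circulation.

Given a circulation, delete the $3M$ corresponding vertices.
By~\eqref{eq:load}, every remaining component has weight $\ell$, so we have a $\wvi(k)$-set.

Conversely, let $S$ be an irredundant $\wvi(k)$-set.
It avoids the isolated vertex, so $w(S)\le k-\ell=3M$.
It contains no node of $Q$, as these have weight more than $3M$.
Two nodes of $Q$ together weigh at least $2\ell-12d^{2}=k+1$, so they lie in different components of $G-S$.
Hence $S$ contains an inner vertex of each of the $3M$ paths.
It follows that $S$ consists of exactly one vertex $s_j$ from each path, and that $w(S)=3M$.
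All components then have weight at most $\ell$, and~\eqref{eq:load} gives $\mathrm{out}(z)\le\mathrm{in}(z)$ for every node $z$.
The two sides have the same sum over all nodes, so equality holds everywhere and $\varphi$ is a circulation.

The total weight of $G$ is polynomial in $m+d$.
Corollary~\ref{cor:blowup} now provides the unweighted graph $G'$.
\end{proof}

\section{Concluding remarks}

Vertex integrity can be approximated to any fixed accuracy in single-exponential time.
Consequently, an algorithm that runs in $2^{\bigOh(k)}n^{\bigOh(1)}$ time when supplied with a $\wvi(k)$-set keeps this running time, for $k=\wvi(G)$, when no such set is supplied.
An exact single-exponential algorithm, in contrast, would also speed up sparse constraint satisfaction.

We close with three questions.
\begin{itemize}
  \item Does a converse of Corollary~\ref{cor:csp} hold, so that the two problems are equivalent with respect to single-exponential time?
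  \item Is there an analogue of Theorem~\ref{thm:coc} for the strongly connected components of a digraph?
  \item Can the ratio $\bigOh(\log k)$ of~\cite{GHKMOO} be improved in polynomial time?
\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{ALLS25}
A.~Anand, E.~Lee, J.~Li, and T.~Saranurak.
All-subsets important separators with applications to sample sets, balanced separators and vertex sparsifiers in directed graphs.
In \emph{ICALP 2025}. arXiv:2504.20027.

\bibitem{BES87}
C.~A. Barefoot, R.~Entringer, and H.~Swart.
Vulnerability in graphs---a comparative survey.
\emph{J. Combin. Math. Combin. Comput.}, 1:13--22, 1987.

\bibitem{BCKM26}
G.~Braulov, N.~Chukhin, A.~S. Kulikov, and I.~Mihajlin.
Complexity of the graph homomorphism problem w.r.t. degeneracy.
arXiv:2607.09377, 2026.

\bibitem{CLL09}
J.~Chen, Y.~Liu, and S.~Lu.
An improved parameterized algorithm for the minimum node multiway cut problem.
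\emph{Algorithmica}, 55(1):1--13, 2009.

\bibitem{Ant26}
Claude (Anthropic).
A $2^{o(n)}$ time algorithm for 3-SAT.
Manuscript, 2026.

\bibitem{CFK15}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DDH16}
P.~G. Drange, M.~S. Dregi, and P.~van~'t~Hof.
On the computational complexity of vertex integrity and component order connectivity.
\emph{Algorithmica}, 76(4):1181--1202, 2016.

\bibitem{FM06}
U.~Feige and M.~Mahdian.
Finding small balanced separators.
In \emph{STOC 2006}.

\bibitem{FS89}
M.~R. Fellows and S.~Stueckle.
The immersion order, forbidden subgraphs and the complexity of network integrity.
\emph{J. Combin. Math. Combin. Comput.}, 6:23--32, 1989.

\bibitem{GHKMOO}
T.~Gima, T.~Hanaka, Y.~Kobayashi, R.~Murai, H.~Ono, and Y.~Otachi.
Structural parameterizations of vertex integrity.
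In \emph{WALCOM 2024}. Full version: arXiv:2311.05892.

\bibitem{HLVY24}
T.~Hanaka, M.~Lampis, M.~Vasilakis, and K.~Yoshiwatari.
Parameterized vertex integrity revisited.
In \emph{MFCS 2024}. arXiv:2402.09971.

\bibitem{HKPS05}
A.~Hayrapetyan, D.~Kempe, M.~P\'al, and Z.~Svitkina.
Unbalanced graph cuts.
In \emph{ESA 2005}.

\bibitem{KKN26}
T.~Koana, S.~Kumabe, and J.~Nederlof.
Subexponential-time algorithms for $k$-set cover and Hamiltonicity via containers.
arXiv:2612.05927, 2026.

\bibitem{Lee19}
E.~Lee.
Partitioning a graph into small pieces with applications to path transversal.
\emph{Math. Program.}, 177:1--19, 2019.

\bibitem{Marx06}
D.~Marx.
Parameterized graph separation problems.
\emph{Theoret. Comput. Sci.}, 351(3):394--406, 2006.

\bibitem{Marx10}
D.~Marx.
Can you beat treewidth?
\emph{Theory Comput.}, 6:85--112, 2010.

\bibitem{MIT26}
MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch.
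ETH is dead, long live SH.
arXiv:2611.02650, 2026.

\bibitem{OAI26}
OpenAI.
The Exponential Time Hypothesis is false.
Manuscript, 2026.

\end{thebibliography}

\end{document}
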